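\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\oo}{\mathfrak o}
\newcommand{\PP}{\mathfrak P}

\title{The local converse theorem for $\SO(2n+1)$\\ with twists of bounded depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field and $D\ge0$ an integer. We prove that a generic representation of $\SO_{2n+1}(F)$ whose Langlands parameter has depth at most $D$ is determined by its gamma factors twisted by the supercuspidal representations of $\GL_l(F)$ with $l\le n$ and depth at most $D$. The depth bound known before was $2D$. We also treat fractional $D$ and the group $\GL_N(F)$. Both bounds are optimal for every $F$, and the bound $l\le n$ is optimal even for supercuspidal representations. These results prove a corrected form of a conjecture of Luo and Stevens, and disprove its original form as well as a conjecture of Adrian and Stevens.
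\end{abstract}

\maketitle

\section{Introduction}

A local converse theorem identifies a representation of a $p$-adic group from a list of its twisted gamma factors. The size of the list is governed by the ranks of the twisting representations and by their ramification. This paper concerns both quantities for the split group $\SO(2n+1)$.

Let $F$ be a finite extension of $\mathbb Q_p$ whose residue field has $q$ elements, and let $\psi$ be a nontrivial additive character of $F$. Generic and supercuspidal representations are understood to be irreducible. We call $l$ the \emph{rank} of a representation $\varrho$ of $\GL_l(F)$ and write $d(\varrho)$ for its depth. For general linear groups, the work of Henniart \cite{Hn1}, Chen \cite{Cn} and Jiang, Nien and Stevens \cite{JNS}, among others, led to the proof of Jacquet's conjecture.

\begin{theorem}[Chai \cite{Ch}, Jacquet and Liu \cite{JL}]\label{JL}
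Let $\pi$ and $\pi'$ be generic representations of $\GL_N(F)$ with the same central character. If $\gamma(\pi\times\varrho,s,\psi)=\gamma(\pi'\times\varrho,s,\psi)$ for all supercuspidal $\varrho$ of rank at most $[N/2]$, then $\pi\cong\pi'$.
\end{theorem}

Jiang and Soudry \cite[Theorem 1.2]{JS} proved that a generic representation $\sigma$ of $\SO_{2n+1}(F)$ is determined by its twists of rank at most $2n-1$. They predicted that rank at most $n$ is enough, and this follows from their work and Theorem \ref{JL}, as noted in \cite{JL}.

Less is known about ramification. For supercuspidal $\pi$, a theorem of Deligne and Henniart \cite{DH} allows one to omit the twists of depth greater than $2d(\pi)$ from Theorem \ref{JL}. Luo and Stevens \cite[Conjecture 1.3]{LS} conjectured that all twists of depth greater than $d(\pi)$ can be omitted. This was known in depth zero (see \cite{LS}), for simple supercuspidal representations \cite{AL,BH}, and for certain families whose depth is the reciprocal of an integer \cite{LS,AHL}.

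Let $\Pi(\sigma)$ be the generic representation of $\GL_{2n}(F)$ with the same twisted gamma factors as $\sigma$ (see \S5.2). We put $d(\sigma)=d(\Pi(\sigma))$, which is the depth of the Langlands parameter of $\sigma$. Denominators of rational numbers are taken in lowest terms. Our main result is the following.

\begin{theorem}[Local converse theorem with bounded depth]\label{main}
Let $D\ge0$ be a rational number with denominator $r\le n$. If $q=2$, assume also that $r\le n/2$ or $r\ge n-1$. Let $\sigma$ and $\sigma'$ be generic representations of $\SO_{2n+1}(F)$ with $d(\sigma)\le D$. If
\[
\gamma(\sigma\times\varrho,s,\psi)=\gamma(\sigma'\times\varrho,s,\psi)
\]
for all supercuspidal $\varrho$ of rank at most $n$ and depth at most $D$, then $\sigma\cong\sigma'$.
\end{theorem}

Every integer $D\ge0$ is allowed, for every $F$ and $n$. Thus one may always take $D=\lceil d(\sigma)\rceil$. Nothing is assumed about the depth of $\sigma'$. We deduce Theorem \ref{main} from its analogue for $\GL(N)$.

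\begin{theorem}\label{GL}
Let $N\ge2$ and $m=[N/2]$. Let $D\ge0$ be a rational number with denominator $r\le m$. If $q=2$, assume also that $r\le m/2$ or $r\ge N-1-m$. Let $\pi$ and $\pi'$ be generic representations of $\GL_N(F)$ with the same central character and with $d(\pi)\le D$. If $\gamma(\pi\times\varrho,s,\psi)=\gamma(\pi'\times\varrho,s,\psi)$ for all supercuspidal $\varrho$ of rank at most $m$ and depth at most $D$, then $\pi\cong\pi'$.
\end{theorem}

If $\pi$ is supercuspidal, the denominator $r$ of $d(\pi)$ divides $N$. So Theorem \ref{GL} proves the conjecture of Luo and Stevens unless $N=r$, or $q=2$ and $N=3r$. Part (3) of the next theorem gives counterexamples in both of these cases.

\begin{theorem}[Sharpness]\label{sharp}
Let $n\ge2$. In each of the following cases there are inequivalent generic representations $\sigma,\sigma'$ of $\SO_{2n+1}(F)$ with the stated properties, such that $\gamma(\sigma\times\varrho,s,\psi)=\gamma(\sigma'\times\varrho,s,\psi)$ for all the supercuspidal $\varrho$ indicated.
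\begin{enumerate}
\item The representations $\sigma,\sigma'$ are supercuspidal, and $\varrho$ has rank at most $n-1$. If $n$ and $p$ are odd, then $\Pi(\sigma)$ and $\Pi(\sigma')$ are supercuspidal as well.
\item The representations $\sigma,\sigma'$ have any prescribed depth $D>0$ with denominator at most $n$, and $\varrho$ has depth less than $D$.
\item The representations $\sigma,\sigma',\Pi(\sigma),\Pi(\sigma')$ are supercuspidal, $d(\sigma)=d(\sigma')=D$, and $\varrho$ has rank at most $n$ and depth at most $D$. Here either
\begin{enumerate}
\item[(a)] $D=a/2n$, where $a>0$ is any integer prime to $2n$ whose inverse modulo $2n$ lies between $n$ and $2n$ (for instance $a=2n-1$), or
\item[(b)] $q=2$, $n=6$ and $D=3/4$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus neither bound in Theorem \ref{main} can be lowered, and neither condition on $r$ can be deleted. We do not decide, for each individual $D$ excluded from Theorem \ref{main}, whether its conclusion holds.

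Sharpness in the rank was studied for $\GL(N)$ in \cite{ALST,A}. For odd $p>n$, Adrian and Stevens \cite{AS} proved that the bound $n$ is optimal for tempered representations of $\SO_{2n+1}(F)$, and for supercuspidal ones when $n$ is even. For odd $n$ they conjectured \cite[\S1.1]{AS} that twists of rank at most $n-1$ distinguish the self-dual supercuspidal representations of $\GL_{2n}(F)$ of a given parity. This would have lowered the bound for supercuspidal $\sigma$. Part (1) disproves that conjecture for every odd $n\ge3$ and every odd $p$.

We outline the proof of Theorem \ref{GL}. Two supercuspidal representations of $\GL_N(F)$ can be identified through their Kirillov models for either of two mirabolic subgroups. The twists of rank $N-1$ measure the difference between the two identifications. We attach a polynomial over the residue field to each twist that occurs in a given vector. If this polynomial splits into coprime factors of degree at most $N/2$, the twist is built from those allowed in the hypothesis. One such polynomial suffices to make both identifications equivariant under an open subgroup, on a suitable space of vectors. This forces the gamma factors to agree for \emph{all} twists of depth greater than $D$, and then Theorem \ref{JL} applies.

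The comparison of Kirillov models goes back to \cite{GK,Hn1,Cn}. The vectors of \S2.3 are variants of those of Rodier \cite{Ro}; the same subgroups appear in a categorical setting in \cite{Ra,Y}. Lemma \ref{support} adapts the intertwining argument for minimal $K$-types \cite{MP}, and our use of it is in the spirit of the orbit method of \cite{NV}.

Section 2 contains the preliminaries on strata and Whittaker vectors, and Section 3 relates them to gamma factors. The converse theorem is proved for supercuspidal representations in Section 4 and in general in Section 5. Section 6 proves Theorem \ref{sharp}.

\section{Strata and Whittaker vectors for $\GL(N)$}

Let $\oo,\p,\kappa$ be the ring of integers of $F$, its maximal ideal and the residue field. Fix a uniformizer $\varpi$, and let $v$ be the valuation of $\overline F$ with $v(\varpi)=1$. A change of $\psi$ multiplies both sides of each identity above by the same factor. We therefore assume that $\psi$ is trivial on $\p$ but not on $\oo$.

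Let $G=\GL_N(F)$ with $N\ge2$. Let $U$ be the upper unipotent subgroup and $\psi_U(u)=\psi(\sum u_{i,i+1})$. Write $e_1,\dots,e_N$ for the standard columns and $\xi_0$ for the row $(0,\dots,0,1)$. Let $P$ and $P'$ be the stabilizers in $G$ of $\xi_0$ and $e_1$; both contain $U$. We embed $\GL_j(F)$ in the upper left corner of $G$.

\subsection{Filtrations and polynomials}
Fix a real number $D>0$. For real $t$ put
\[
\g_t=\{b\in M_N(F): v(b_{ij})\ge t+(i-j)D\ \text{ for all }i,j\},
\]
and define $\g_{t+}$ by strict inequalities. Then $\g_t\g_{t'}\subset\g_{t+t'}$. We use the compact open subgroups $G_t=1+\g_t$ for $t>0$ and $G_{t+}=1+\g_{t+}$ for $t\ge0$. We also put $U_0=U\cap(1+\g_0)$ and $U_{0+}=U\cap G_{0+}$.

For a polynomial $f=\sum c_iX^i$, a column $y$ and a row $\xi$, put
\begin{gather*}
v_D(f)=\min_i\,(v(c_i)-iD),\\
v_D(y)=\min_i\,(v(y_i)-(i-1)D),\qquad v_D(\xi)=\min_i\,(v(\xi_i)+(i-N)D).
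\end{gather*}
An element of $\g_t$ raises $v_D$ by at least $t$, on rows and on columns.

Suppose that $D=a/r$ in lowest terms and $f\ne0$. The \emph{reduction} $\bar f\in\kappa[X]$ is the sum of the terms $(c_i\varpi^{-v(c_i)}\bmod\p)X^i$ over those $i$ for which $v(c_i)-iD=v_D(f)$. Reduction is multiplicative, and $\deg\bar f$ is the number of roots of $f$ of valuation at least $-D$. We have $\bar f=X^i\Phi(X^r)$ with $\Phi(0)\ne0$. The roots of $\Phi$ are the residues of $\varpi^a\alpha^r$, where $\alpha$ runs over the roots of $f$ of valuation $-D$.

We call a monic $f$ \emph{$D$-primary} if all its roots have valuation $-D$ and $\Phi$ is a power of an irreducible polynomial. For instance, a power of a monic irreducible polynomial with roots of valuation $-D$ is $D$-primary, since the residues just described are then conjugate over $\kappa$. We call $f$ \emph{$0$-primary} if it is monic with coefficients in $\oo$.

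Let $b,b'$ be $l\times l$ matrices and $x_1,\dots,x_l$ real numbers. Suppose that $v(b_{ij})\ge x_i-x_j-D$ and $v(b_{ij}-b'_{ij})>x_i-x_j-D$ for all $i,j$. Expanding the determinants gives
\begin{equation}\label{char}
v_D\big(\det(X-b)-\det(X-b')\big)>-lD.
\end{equation}

A \emph{companion matrix} is a matrix $\beta$ with $\beta e_i=e_{i+1}$ for $i<N$. The nilpotent one is denoted by $\beta_0$. For a row $\xi$, a matrix $b$ and a column $y$, put
\[
C(\xi,b,y)=\xi\,\adj(X-b)\,y\in F[X],
\]
where $\adj$ is the adjugate. This polynomial has degree at most $N-1$, and the coefficient of $X^{N-1}$ is $\xi y$. Note that $C(\xi_0,b,e_N)$ is the characteristic polynomial of the upper left block of $b$ of size $N-1$.

\begin{lemma}\label{poly}
Let $\beta\in\g_{-D}$ be a companion matrix, and let $g\ne0$ be a polynomial of degree less than $N$.
\begin{enumerate}
\item If $t\ge0$ and $b\in\beta+\g_{t-D}$, then $v_D(C(\xi,b,y))\ge v_D(\xi)+v_D(y)$ and
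\[
v_D\big(C(\xi,b,y)-C(\xi,\beta,y)\big)\ge v_D(\xi)+v_D(y)+t.
\]
\item If $(\xi,y)$ is one of the pairs $(\xi_0,g(\beta)e_1)$ and $(\xi_0g(\beta),e_1)$, then $C(\xi,\beta,y)=g$ and $v_D(\xi)+v_D(y)=v_D(g)$.
\item Let $D$ be rational. For either of these pairs, for $h,h'\in G_{0+}$ and for $b\in\beta+\g_{(-D)+}$, the reduction of $C(\xi h,b,h'y)$ is $\bar g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $(i,j)$ entry of $X-b$ has $v_D\ge(i-j-1)D$. Hence each term in the expansion of the $(i,j)$ entry of $\adj(X-b)$ has $v_D\ge(i-j-N+1)D$. This bound improves by $t$ if one factor is replaced by an entry of $b-\beta$. Multiplying by $\xi_i$ and $y_j$ gives (1).

We have $(1,X,\dots,X^{N-1})(X-\beta)=\det(X-\beta)\,\xi_0$, so $\xi_0\adj(X-\beta)=(1,X,\dots,X^{N-1})$. The column $g(\beta)e_1$ consists of the coefficients of $g$, and $g(\beta)$ commutes with $\adj(X-\beta)$. So $C(\xi,\beta,y)=g$ for both pairs. The inequality $v_D(\xi)+v_D(y)\ge v_D(g)$ holds because $\beta\in\g_{-D}$, and the reverse inequality follows from (1). This proves (2).

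Finally, $v_D(\xi h-\xi)>v_D(\xi)$ and $v_D(h'y-y)>v_D(y)$. By (1) and (2), $C(\xi h,b,h'y)-g$ has $v_D>v_D(g)$, which gives (3).
\end{proof}

\subsection{Strata and supercuspidal support}
Let $\h$ be an $\oo$-lattice in $M_l(F)$ that consists of topologically nilpotent matrices and satisfies $\h^2\subset\h$. Let $\beta\in M_l(F)$ satisfy $\tr(\beta\h^2)\subset\p$. Then $\psi_\beta(1+b)=\psi(\tr\beta b)$ is a character of the compact open group $1+\h$. It depends only on the coset $\beta+\h^*$, where
\[
\h^*=\{c\in M_l(F):\tr(c\h)\subset\p\}.
\]
A vector is \emph{of type $(\h,\beta)$} if $1+\h$ acts on it by $\psi_\beta$. The basic example is $\h=\g_D$ and $\beta\in\g_{-D}$. Here $\h^*=\g_{(-D)+}$, so the space of vectors of type $(\g_D,\beta)$ is stable under $G_{0+}$.

\begin{lemma}\label{support}
Let $\varrho$ be an irreducible representation of $\GL_l(F)$ with supercuspidal support $\varrho_1,\dots,\varrho_k$, of ranks $l_1,\dots,l_k$. Suppose that $\varrho$ has a nonzero vector of type $(\h,\beta)$. Then some element of $\beta+\h^*$ has characteristic polynomial $f_1\cdots f_k$, where $f_i$ is $d(\varrho_i)$-primary of degree $l_i$.
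\end{lemma}

\begin{proof}
We first show that $\varrho_i$ has a nonzero vector of some type $(\h_i,\beta_i)$ such that every element of $\beta_i+\h_i^*$ has a $d(\varrho_i)$-primary characteristic polynomial. In depth zero, take $\h_i=\p M_{l_i}(\oo)$ and $\beta_i=0$.

In depth $d>0$, the representation $\varrho_i$ contains a simple character \cite[(8.4.1)]{BK}. So it has a nonzero vector of type $(\PP^{ed},\beta_i)$, where $\PP$ is the radical of a hereditary order of period $e$, and $\beta_i\in\PP^{-ed}$ generates a field and has valuation $-d$. The characteristic polynomial of $\beta_i$ is $d$-primary. In a basis adapted to the order, \eqref{char} shows that its reduction is unchanged when an element of $(\PP^{ed})^*=\PP^{1-ed}$ is added to $\beta_i$. This proves the assertion.

After reordering, $\varrho$ embeds in the representation induced from $\varrho_M=\bigotimes\varrho_i$, where $M$ is the Levi factor of a standard parabolic subgroup $Q$. Let $\n$ be the Lie algebra of the unipotent radical of $Q$. Put $\h_M=\bigoplus\h_i$, $\h_M^*=\bigoplus\h_i^*$ and $\beta_M=\bigoplus\beta_i$. Evaluate a function of type $(\h,\beta)$ at a point where it is not zero. After conjugating $(\h,\beta)$, we obtain a nonzero $w\in\varrho_M$ on which $Q\cap(1+\h)$ acts by $\psi_\beta$. The $M$-translates of $w$ span $\varrho_M$. So, after conjugating $(\h_M,\beta_M)$ in $M$, we may assume that $w$ has a nonzero projection to the vectors of type $(\h_M,\beta_M)$.

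Comparing the two eigenvalues on this projection gives
\[
\psi\big(\tr(\beta-\beta_M)b\big)=1\qquad\text{for all }b\in\h\cap(\h_M\oplus\n).
\]
The annihilator of this intersection is $\h^*+\h_M^*+\n$. Hence $\beta+\h^*$ meets $\beta_M+\h_M^*+\n$. An element of the latter set is block upper triangular, and its diagonal blocks have characteristic polynomials of the required kind.
\end{proof}

\subsection{Whittaker vectors}
Let $\pi$ be a supercuspidal representation of $G$ with Whittaker functional $\lambda$ for $\psi_U$, and put $W_w(h)=\lambda(\pi(h)w)$. By \cite{GK,BZ}, the map $w\mapsto W_w|_P$ is an isomorphism of $\pi|_P$ onto the irreducible representation $\cInd_U^P\psi_U$.

Let $\iota$ be the transpose-inverse automorphism of $G$, followed by conjugation by the antidiagonal matrix with alternating signs. It preserves $U$, $\psi_U$, each $G_t$, and the character $\psi_{\beta_0}$ of $G_D$, and it interchanges $P$ and $P'$. In particular the statement just made also holds for $P'$.

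For every companion matrix $\beta\in\g_{-D}$, the characters $\psi_\beta$ and $\psi_{\beta_0}$ agree on $P\cap G_D$.

\begin{lemma}\label{kir}
If $P\cap G_D$ acts on $w\in\pi$ by $\psi_{\beta_0}$, then $W_w|_P$ is supported in $U(P\cap G_{0+})$.
\end{lemma}

\begin{proof}
The space of such $w$ is stable under $P\cap G_{0+}$, and $P=U\,\GL_{N-1}(F)$. We prove by induction on $j\le N-1$, for all such $w$, that $h\in\GL_j(F)$ and $W_w(h)\ne0$ imply $h\in U(P\cap G_{0+})$. The case $j=0$ is trivial.

Let $u=1+\sum_{i\le j}c_iE_{i,j+1}$, where the $E_{i,j+1}$ are matrix units and $v(c_i)\ge(i-j)D$. Then $u\in P\cap G_D$. Computing $W_w(hu)$ in two ways gives $\psi(\sum_ih_{ji}c_i)=\psi(c_j)$. Therefore the matrix $h_1$ obtained from the identity by replacing its $j$-th row with that of $h$ lies in $\GL_j(F)\cap G_{0+}$. We can write $h=u'h'h_1$ with $u'\in U$ and $h'\in\GL_{j-1}(F)$. Now apply the induction hypothesis to $\pi(h_1)w$ and $h'$.
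\end{proof}

\begin{proposition}\label{exist}
If $d(\pi)\le D$, then $\pi$ has a nonzero vector of type $(\g_D,\beta)$ for some companion matrix $\beta\in\g_{-D}$. If $d(\pi)<D$, one may take $\beta=\beta_0$.
\end{proposition}

\begin{proof}
We write $\g_t(x)$, $G_t(x)$, $U_0(x)$ and so on for the objects defined with $x>0$ in place of $D$. Let $B(x)$ be the lower triangular subgroup of $G_{x+}(x)$, and put
\[
J(x)=U_0(x)G_{x+}(x)=U_0(x)B(x).
\]
Let $\chi_x$ be the character of $J(x)$ that is $\psi_U$ on $U_0(x)$ and trivial on $G_{x+}(x)$. Let $\Sigma$ be the set of $x\ge D$ such that $\pi$ contains $\chi_x$.

Choose $w$ with $\lambda(w)\ne0$. For large $x$ it is fixed by $B(x)$, and then $\lambda$ takes the same value on $w$ and on its projection to the $\chi_x$-eigenspace. So $\Sigma$ is not empty. The group $J(x)$ consists of the matrices $1+b$ with
\begin{equation}\label{J}
v(b_{ij})>(1+i-j)x\quad(i\ge j),\qquad v(b_{ij})\ge(i-j)x\quad(i<j).
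\end{equation}
These conditions, and $\chi_x$, do not change when $x$ increases slightly. Hence $\Sigma$ has a least element, which we now call $x$.

Decompose a $\chi_x$-eigenvector under the abelian group $G_x(x)/G_{x+}(x)$. We obtain a nonzero vector of type $(\g_x(x),b)$, where $b\in\g_{-x}(x)$ and $\psi_b=\psi_U$ on $U\cap G_x(x)$. Changing $b$ within its coset, we may assume that its strictly lower triangular part is $\beta_0$. The matrix $u$ with columns $e_1,be_1,\dots,b^{N-1}e_1$ then lies in $U_0(x)$, and $\beta=u^{-1}bu$ is a companion matrix in $\g_{-x}(x)$. Thus $\pi$ has a nonzero vector of type $(\g_x(x),\beta)$.

If $x>d(\pi)$, Lemma \ref{support} and \eqref{char} give $v_x(\det(X-\beta)-X^N)>-Nx$. This says that $\beta\in\beta_0+\g_{(-x)+}(x)$, so we may take $\beta=\beta_0$. It remains to show that $x=D$.

Suppose that $x>D$. The vectors of type $(\g_x(x),\beta_0)$ form a nonzero $G_{0+}(x)$-stable space. By Lemma \ref{kir}, $\lambda$ does not vanish on it. Averaging over $U_{0+}(x)$, we find in it a nonzero vector on which $U_{0+}(x)$ acts by $\psi_U$. Let $x'$ be slightly smaller than $x$. By \eqref{J}, $U_0(x')=U_{0+}(x)$, and $B(x')$ is the lower triangular subgroup of $G_x(x)$, on which $\psi_{\beta_0}$ is trivial. So $x'\in\Sigma$, a contradiction.
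\end{proof}

\section{Local gamma factors}

\subsection{Basic facts}
We use the following properties of the factors of \cite{JP-SS2}.

(G1) For generic $\pi$ and $\varrho$, the factor $\gamma(\pi\times\varrho,s,\psi)$ is the product of the factors $\gamma(\pi_i\times\varrho_j,s,\psi)$ over the two supercuspidal supports \cite[\S3]{JP-SS2}. Every finite multiset of supercuspidal representations is the support of exactly one generic representation \cite{Z}. Its depth is the largest depth in the support.

(G2) For supercuspidal $\pi$ and $\varrho$, the order of $\gamma(\pi\times\varrho^\vee,s,\psi)$ at $s=0$ is $1$ if $\pi\cong\varrho$, is $-1$ if $\pi\cong\varrho|\det|$, and is $0$ otherwise \cite[\S8]{JP-SS2}.

(G3) Let $\pi$ and $\varrho$ be supercuspidal of ranks $N$ and $l$, and not unramified twists of each other. Then $\gamma(\pi\times\varrho^\vee,s,\psi)$ is a monomial in $q^{-s}$. Its degree is at most $Nl\max(d(\pi),d(\varrho))$, with equality if $d(\pi)\ne d(\varrho)$ or if $\varrho$ is the trivial character. Indeed, by \cite{HT,Hn2} the degree is the Swan conductor of the tensor product of the parameters, and the parameter of $\pi$ has the single slope $d(\pi)$. See also \cite{BHK}. Recall that $Nd(\pi)$ is an integer.

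(G4) Two generic representations of $G$ with the same central character have the same gamma factors after twisting by any character of sufficiently large depth \cite{JSh}.

(G5) Let $\pi$ be a supercuspidal representation of $G$ and $\varrho$ a generic representation of $H=\GL_{N-1}(F)$. For $w\in\pi$, and for $W$ in the $\psi_U^{-1}$-Whittaker model of $\varrho^\vee$, put
\[
Z(w,W)=\int_{(U\cap H)\backslash H}W_w(h)W(h)|\det h|^{s-1/2}\,dh.
\]
Define $\widetilde Z(w,W)$ in the same way with $W_w(\alpha h)$ in place of $W_w(h)$, where $\alpha=\left(\begin{smallmatrix}0&1\\I_{N-1}&0\end{smallmatrix}\right)$. Both integrals are Laurent polynomials in $q^{-s}$. The functional equation \cite[(2.7)]{JP-SS2} reads
\[
\widetilde Z(w,W)=\omega_\varrho(-1)^{N-1}\gamma(\pi\times\varrho^\vee,s,\psi)Z(w,W).
\]
If $Z(w,W)=0$ for all $\varrho$ and $W$, then $W_w$ vanishes on $H$ \cite[\S3]{JP-SS1}, and hence $w=0$.

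\subsection{Comparison of Kirillov models}
Let $\pi_1$ and $\pi_2$ be supercuspidal representations of $G$ with the same central character, and let $\lambda_1,\lambda_2$ be their Whittaker functionals. For generic $\varrho$ of any rank put
\[
\delta(\varrho)=\frac{\gamma(\pi_1\times\varrho^\vee,s,\psi)}{\gamma(\pi_2\times\varrho^\vee,s,\psi)}.
\]
There are a unique $P$-isomorphism $T:\pi_1\to\pi_2$ and a unique $P'$-isomorphism $S:\pi_1\to\pi_2$ with $\lambda_2T=\lambda_2S=\lambda_1$. For a nonzero row $\xi$ and a nonzero column $y$, define
\[
T_\xi=\pi_2(h)^{-1}T\pi_1(h)\quad\text{if }\xi=\xi_0h,\qquad
S_y=\pi_2(h)S\pi_1(h)^{-1}\quad\text{if }y=he_1.
\]
These maps are well defined and depend only on the lines $F\xi$ and $Fy$.

Suppose that $\xi y\ne0$. Choose $h\in G$ with $\xi\in F^\times\xi_0h$ and $y\in F^\times h^{-1}e_N$. We say that a generic representation $\varrho$ of $H$ \emph{occurs in $w\in\pi_1$ at $(\xi,y)$} if $Z(\pi_1(h)w,W)\ne0$ for some $W$. The coset $F^\times Hh$ is determined by $(\xi,y)$, so this notion does not depend on $h$.

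\begin{lemma}\label{occur}
Let $w\in\pi_1$ and $\xi y\ne0$.
\begin{enumerate}
\item If $\delta(\varrho)=1$ for all $\varrho$ that occur in $w$ at $(\xi,y)$, then $S_yw=T_\xi w$.
\item If $S_yw=c\,T_\xi w$ with $c\in\mathbb C$, then $\delta(\varrho)=c$ for all $\varrho$ that occur in $w$ at $(\xi,y)$.
\item If $w\ne0$, then every generic representation of $H$ occurs in $w$ at $(\xi_0,y')$ for some $y'$.
\item Let $w$ be of type $(\h,\beta)$. Let $\varrho$ occur in $w$ at $(\xi,y)$, with supercuspidal support $\varrho_1,\dots,\varrho_k$. Then there is $b\in\beta+\h^*$ with
\[
C(\xi,b,y)=(\xi y)f_1\cdots f_k,
\]
where $f_i$ is $d(\varrho_i)$-primary and its degree is the rank of $\varrho_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), (2) and (4) we may conjugate and assume that $(\xi,y)=(\xi_0,e_N)$. Since $H\subset P$, we have $Z(Tw,W)=Z(w,W)$. Also $S_{e_N}=\pi_2(\alpha)^{-1}S\pi_1(\alpha)$ and $\alpha H\alpha^{-1}\subset P'$, so $\widetilde Z(S_{e_N}w,W)=\widetilde Z(w,W)$. The functional equations for $\pi_1$ and $\pi_2$ now give
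\[
Z(S_{e_N}w,W)=\delta(\varrho)Z(w,W)=\delta(\varrho)Z(Tw,W).
\]
This proves (2), and together with the last assertion of (G5) it proves (1).

For (4), put $\h'=\h\cap M_{N-1}(F)$, and let $\beta'$ be the upper left block of $\beta$. For a suitable value of $s$, the linear form $W\mapsto Z(w,W)$ is a nonzero vector of type $(\h',\beta')$ in $(\varrho^\vee)^\vee=\varrho$. The lattice $\h'^*$ is the set of upper left blocks of elements of $\h^*$. So (4) follows from Lemma \ref{support}.

For (3), note that $Z(\cdot,W)$ is not identically zero on $\pi_1$ when $W\neq0$, because the Kirillov model is all of $\cInd_U^P\psi_U$. The $P$-translates of $w$ span $\pi_1$. So $Z(\pi_1(h)w,W)\ne0$ for some $h\in P$, and we take $y'=h^{-1}e_N$.
\end{proof}

\subsection{A criterion for stability}
We keep the notation of \S3.2.

\begin{proposition}\label{stab}
Let $D>0$ be rational and let $\beta\in\g_{-D}$ be a companion matrix. Let $V$ be the space of vectors of type $(\g_D,\beta)$ in $\pi_1$. Suppose that $V\ne0$ and that the restrictions of $T$ and $S$ to $V$ are $G_{0+}$-equivariant. Then $\delta(\varrho)=1$ for every supercuspidal $\varrho$ of rank less than $N$ and depth greater than $D$.
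\end{proposition}

\begin{proof}
Let $w\in V$ be nonzero. The vector $w'=Tw-Sw$ is of type $(\g_D,\beta)$. For $h\in G_{0+}$ we have
\[
W_{w'}(h)=\lambda_2(T\pi_1(h)w)-\lambda_2(S\pi_1(h)w)=0.
\]
By Lemma \ref{kir}, $w'=0$. Equivariance then gives $S_{he_1}w=Sw=Tw$ for all $h\in G_{0+}$.

Let $\varrho'$ be a generic representation of $H$ whose support consists of representations of depth greater than $D$. By Lemma \ref{occur}(3), it occurs in $w$ at some $(\xi_0,y)$. Put $g=\sum y_iX^{i-1}$, so that $y=g(\beta)e_1$. By Lemmas \ref{occur}(4) and \ref{poly}(3), $\bar g$ is the reduction of a polynomial whose roots all have valuation less than $-D$. So $\bar g$ is constant. This means that $v(y_i/y_1)>(i-1)D$ for $i>1$, and hence $y\in F^\times G_{0+}e_1$. Therefore $S_yw=Tw$, and $\delta(\varrho')=1$ by Lemma \ref{occur}(2).

Now take for the support of $\varrho'$ the given $\varrho$ together with characters of very large depth. By (G1) and (G4), $\delta(\varrho)=\delta(\varrho')=1$.
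\end{proof}

\section{The local converse theorem for $\GL(N)$: the supercuspidal case}

In this section $m\ge[N/2]$ is an integer, and $D\ge0$ is a rational number with denominator $r$. We assume that
\begin{equation}\label{hyp}
r\le m,\qquad\text{and if $q=2$, then $r\le m/2$ or $r\ge N-1-m$.}
\end{equation}
This hypothesis is used only in the following lemma.

\begin{lemma}\label{split}
If $D>0$, there is $g\in F[X]$ of degree $N-1$ with
\[
\bar g=X^{i_0}\Phi_1(X^r)\Phi_2(X^r),\qquad\deg\bar g=N-1.
\]
Here $\Phi_1,\Phi_2\in\kappa[Y]$ are coprime and have nonzero constant terms, and each of $i_0$, $r\deg\Phi_1$ and $r\deg\Phi_2$ is at most $m$.
\end{lemma}

\begin{proof}
Put $t=[m/r]\ge1$. Let $j\ge0$ be the least integer such that $i_0=N-1-rj\le m$. Then $i_0\ge0$ because $r\le m$, and $j\le t+1$ because $N-1\le2m$.

If $j\le t$, take $\Phi_1=(Y-1)^j$ and $\Phi_2=1$. If $j=t+1$ and $q>2$, take $\Phi_1=(Y-1)^t$ and $\Phi_2=Y-c$ with $c\ne0,1$. If $j=t+1$ and $q=2$, then $j\ge2$, so $r<N-1-m$. By \eqref{hyp} we have $t\ge2$, and we take $\Phi_1=(Y-1)^{t-1}$ and $\Phi_2=Y^2+Y+1$.

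Finally, lift each nonzero term $cX^{N-1-rk}$ of the product to $\tilde c\,\varpi^{-rkD}X^{N-1-rk}$, where $\tilde c\in\oo^\times$ lifts $c$.
\end{proof}

\begin{theorem}\label{cusp}
Let $\pi_1$ and $\pi_2$ be supercuspidal representations of $\GL_N(F)$ with the same central character and of depth at most $D$. If $\delta(\varrho)=1$ for all supercuspidal $\varrho$ of rank at most $m$ and depth at most $D$, then $\pi_1\cong\pi_2$.
\end{theorem}

\begin{proof}
By Theorem \ref{JL}, it is enough to prove that $\delta(\varrho)=1$ for all supercuspidal $\varrho$ of rank less than $N$ and depth greater than $D$. We verify the hypothesis of Proposition \ref{stab}.

Assume first that $D>0$. By Proposition \ref{exist}, there is a companion matrix $\beta\in\g_{-D}$ such that the space $V$ of vectors of type $(\g_D,\beta)$ in $\pi_1$ is not zero. Take $g$ as in Lemma \ref{split}. Let $(\xi,y)$ be either of the pairs
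\[
(\xi_0,g(\beta)e_1),\qquad(\xi_0g(\beta),e_1),
\]
and let $h,h'\in G_{0+}$. By Lemma \ref{poly}(3), for every $b\in\beta+\g_{(-D)+}$ the polynomial $C(\xi h,b,h'y)$ has reduction $\bar g$. In particular it has degree $N-1$, so $(\xi h)(h'y)\ne0$.

Let $\varrho$ occur in a vector $w\in V$ at $(\xi h,h'y)$. Let $\varrho_1,\dots,\varrho_k$ be its support, of ranks $l_1,\dots,l_k$. By Lemma \ref{occur}(4), $\bar g$ is a scalar multiple of $\bar f_1\cdots\bar f_k$, where $f_i$ is $d(\varrho_i)$-primary of degree $l_i$. Since $\deg\bar g=N-1$, all roots of the $f_i$ have valuation at least $-D$. Hence $d(\varrho_i)\le D$ for all $i$.

If $d(\varrho_i)<D$, then $\bar f_i=X^{l_i}$, so $l_i\le i_0\le m$. If $d(\varrho_i)=D$, then $\bar f_i=\Phi(X^r)$, where $\Phi$ is a power of an irreducible polynomial other than $Y$. Such a $\Phi$ divides $\Phi_1$ or $\Phi_2$, so again $l_i\le m$. Thus the hypothesis applies to every $\varrho_i$, and $\delta(\varrho)=1$ by (G1). Lemma \ref{occur}(1) now gives
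\[
T_{\xi h}w=S_{h'y}w\qquad\text{for all }w\in V\text{ and }h,h'\in G_{0+}.
\]
Consequently the left side is independent of $h$ and the right side is independent of $h'$. The first pair gives $T_{\xi_0h}w=Tw$, and the second gives $S_{h'e_1}w=Sw$. These identities say that $T$ and $S$ are $G_{0+}$-equivariant on $V$. Proposition \ref{stab} finishes the proof in this case.

Now let $D=0$. Form the filtration of \S2.1 with a rational number $x$ in place of $D$, where $0<x<1/N$. Then $G_x=G_{0+}$, since both are the standard pro-$p$ Iwahori subgroup. By Proposition \ref{exist}, the spaces $V_i\subset\pi_i$ of vectors of type $(\g_x,\beta_0)$ are nonzero. By Lemma \ref{kir}, the $\psi_{\beta_0}$-eigenspace of $P\cap G_x$ in $\pi_2$ has dimension at most one, so it equals $V_2$. Hence $TV_1\subset V_2$. Applying $\iota$, we get $SV_1\subset V_2$ in the same way. Since $G_{0+}$ acts on $V_1$ and $V_2$ by the same character, $T$ and $S$ are equivariant on $V_1$. A supercuspidal representation of rank less than $N$ and positive depth has depth greater than $x$. So Proposition \ref{stab} applies again.
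\end{proof}

\section{The local converse theorem: general case}

\subsection{The proof of Theorem \ref{GL}}
As in \cite[\S5]{JS} and \cite[\S2.4]{JNS}, we first recover part of the supercuspidal support from zeros and poles. Call a supercuspidal representation \emph{small} if it has rank at most $m$ and depth at most $D$. This property is preserved by duality and by unramified twists.

Let $\mu(\varrho)$ be the multiplicity of $\varrho$ in the support of $\pi$ minus its multiplicity in the support of $\pi'$. If $\varrho$ is small, the hypothesis and (G2) give $\mu(\varrho)=\mu(\varrho|\det|)$. Since $\mu$ has finite support, it vanishes on all small representations.

Remove the small members from the two supports, and call the remaining multisets $A$ and $A'$. They have the same total rank $N_1$, the same product of central characters, and the same product of gamma factors against every small $\varrho$. If $N_1=0$, we are done by (G1).

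Suppose that $N_1>0$. A member of $A$ or $A'$ of depth at most $D$ has rank greater than $m$, so each multiset has at most one such member. In particular $A=\{\pi_1\}$, with $d(\pi_1)\le D$ and $N_1>m$.

We claim that no member of $A'$ has depth greater than $D$. Suppose that one does. If $D=0$, or if $A'$ has a member of depth exactly $D$, let $\varrho$ be the trivial character. Otherwise let $\varrho$ be a supercuspidal representation of rank $r$ and depth $D$. In both cases $\varrho$ is small; let $l$ be its rank. By (G3), the factor $\gamma(\pi_1\times\varrho^\vee,s,\psi)$ is a monomial of degree at most $N_1lD$. On the other hand, a member of $A'$ of rank $N'$ contributes a monomial of degree at least $N'lD$. The inequality is strict when that member has depth greater than $D$. This is a contradiction.

Thus $A'=\{\pi_2\}$ with $d(\pi_2)\le D$. Condition \eqref{hyp} holds with $N_1$ in place of $N$, because $N_1\le N$. Theorem \ref{cusp} gives $\pi_1\cong\pi_2$. So $\pi$ and $\pi'$ have the same support, and they are isomorphic. \qed

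\subsection{The proof of Theorem \ref{main}}
For orthogonal groups we use the gamma factors of Shahidi \cite{Sh}. We need the following result of Jiang and Soudry \cite[Theorems 6.1 and 6.4]{JS}.

(L) There is a bijection, preserving all twisted gamma factors, between the generic supercuspidal representations of $\SO_{2n+1}(F)$ and the representations $\tau_1\times\cdots\times\tau_k$ of $\GL_{2n}(F)$ in which the $\tau_i$ are inequivalent unitary self-dual supercuspidal representations and each $L(\tau_i,\Lambda^2,s)$ has a pole at $s=0$. The parameters of these representations of $\GL_{2n}(F)$ are exactly the multiplicity-free symplectic representations of the Weil group $W_F$ whose irreducible summands are symplectic.

A generic representation $\sigma$ of $\SO_{2n+1}(F)$ is a subquotient of a representation induced from $\pi_1\otimes\cdots\otimes\pi_j\otimes\sigma_0$. Here the $\pi_i$ are supercuspidal representations of general linear groups, and $\sigma_0$ is a generic supercuspidal representation of an odd special orthogonal group, possibly the trivial group. Let $\Pi(\sigma)$ be the generic representation of $\GL_{2n}(F)$ whose support consists of the $\pi_i$, the $\pi_i^\vee$, and the $\tau_i$ attached to $\sigma_0$ by (L). Its central character is trivial. By multiplicativity \cite{Sh},
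\[
\gamma(\sigma\times\varrho,s,\psi)=\gamma(\Pi(\sigma)\times\varrho,s,\psi)
\]
for all supercuspidal $\varrho$.

Under the hypotheses of Theorem \ref{main}, Theorem \ref{GL} with $N=2n$ gives $\Pi(\sigma)\cong\Pi(\sigma')$. Hence all twisted gamma factors of $\sigma$ and $\sigma'$ agree, and $\sigma\cong\sigma'$ by \cite[Theorem 1.2]{JS}. \qed

\subsection{An application}
The local Langlands correspondence for $\GL(N)$ and (G1) translate Theorem \ref{GL} into a statement about parameters.

\begin{corollary}
Let $N$ and $D$ be as in Theorem \ref{GL}. Let $\phi$ and $\phi'$ be smooth semisimple $N$-dimensional representations of $W_F$ with the same determinant, and suppose that all slopes of $\phi$ are at most $D$. If $\gamma(\phi\otimes\rho,s,\psi)=\gamma(\phi'\otimes\rho,s,\psi)$ for all irreducible $\rho$ of dimension at most $[N/2]$ and slope at most $D$, then $\phi\cong\phi'$.
\end{corollary}

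In particular, the parameter of a generic supercuspidal representation $\sigma$ of $\SO_{2n+1}(F)$ is characterized, among symplectic representations of $W_F$, by the twists of dimension at most $n$ and slope at most $\lceil d(\sigma)\rceil$.

\section{On the sharpness of the bounds}

\subsection{A formula for ratios of gamma factors}
Let $E=F[\beta]$ be a field of degree $N\ge2$ and ramification index $r$. Suppose that $v(\beta)=-D=-a/r$, where $a>0$ is odd and prime to $r$. Suppose also that the residue of $\varpi^a\beta^r$ generates the residue field of $E$ over $\kappa$. Thus $\beta$ is minimal in the sense of \cite{BK}.

Identify $F^N$ with $E$ by $e_i=\beta^{i-1}$. Then $\beta$ is a companion matrix, and minimality gives $v_D(y)=v(y)$ for $y\in E$. So $E^\times$ normalizes each $\g_t$. Write $U_E^i=1+\p_E^i$, and put
\[
j=(a+1)/2,\qquad\h=\g_{j/r},\qquad K=E^\times(1+\h).
\]
Then $\h^*=\g_{j/r-D}$.

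Let $\theta$ be a character of $E^\times$ that agrees with $\psi_\beta$ on $U_E^j$. Together, $\theta$ and $\psi_\beta$ define a character $\Lambda_\theta$ of $K$. The representation $\pi_\theta=\cInd_K^G\Lambda_\theta$ is irreducible and supercuspidal, with depth $D$ and central character $\theta|_{F^\times}$. Distinct $\theta$ give inequivalent representations. For these facts see \cite{Ca} and \cite[Chapter 6]{BK}.

In tamely ramified situations, formulas like the next one appear in \cite{ALST,A} and \cite[\S2]{AS}. The proof below works for every $p$.

\begin{proposition}\label{ratio}
Let $\theta_1,\theta_2$ be two such characters that agree on $F^\times$. Put $\pi_i=\pi_{\theta_i}$ and $\eta=\theta_2/\theta_1$. For every supercuspidal $\varrho$ of rank $l<N$, there is a $d(\varrho)$-primary polynomial $f$ of degree $l$ such that $\delta(\varrho)=\eta(f(\beta))$.
\end{proposition}

\begin{proof}
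The group $E^\times$ acts transitively on nonzero rows and on nonzero columns, so $G=KP=KP'$. Let $z\in E^\times$ and $h\in1+\h$. If $zh\in P$, then $\xi_0(z-1)=\xi_0(h^{-1}-1)$, and Lemma \ref{poly}(2) gives $z\in U_E^j$. If $zh\in P'$, then $z^{-1}=he_1\in U_E^j$. Hence $K\cap P$ and $K\cap P'$ lie in $1+\h$.

Let $w_i\in\pi_i$ be the function equal to $\Lambda_{\theta_i}$ on $K$ and to zero elsewhere. Restriction of functions identifies both $\pi_i|_P$ with $\cInd_{K\cap P}^P\psi_\beta$, and it takes $w_1$ and $w_2$ to the same function. By Schur's lemma, $Tw_1$ is a nonzero multiple of $w_2$. The same holds for $Sw_1$, so $Sw_1=c\,Tw_1$ for a constant $c$. For $y\in E^\times$ it follows that
\[
S_yw_1=\pi_2(y)S\pi_1(y)^{-1}w_1=c\,\eta(y)\,Tw_1.
\]

Let $\varrho'$ be a generic representation of $H$. It occurs in $w_1$ at some $(\xi_0,y)$, and $\delta(\varrho')=c\,\eta(y)$ by Lemma \ref{occur}(2). Lemma \ref{occur}(4) gives $b\in\beta+\g_{j/r-D}$ with $C(\xi_0,b,y)=(\xi_0y)f_1\cdots f_k$. By Lemma \ref{poly}(1) and (2), the value of this polynomial at $\beta$ lies in $yU_E^j$. Since $\eta$ is trivial on $F^\times U_E^j$,
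\[
\delta(\varrho')=c\prod_i\eta(f_i(\beta)).
\]
If a member of the support of $\varrho'$ is a character of very large depth, then the corresponding $f_i(\beta)$ lies in $F^\times U_E^j$. By (G4), that member also contributes $1$ to $\delta(\varrho')$. Taking a support made only of such characters shows that $c=1$. Taking $\varrho$ together with such characters proves the proposition.
\end{proof}

\begin{lemma}\label{sympl}
Suppose that $E_0=F[\beta^2]$ has index two in $E$. Then $\theta$ can be chosen trivial on $E_0^\times$. For every such $\theta$, the representation $\pi_\theta$ is unitary and self-dual, and $L(\pi_\theta,\Lambda^2,s)$ has a pole at $s=0$.
\end{lemma}

\begin{proof}
Let $L\cong\GL_{N/2}(F)\times\GL_{N/2}(F)$ be the group that preserves both summands of $E=E_0\oplus\beta E_0$. It contains $E_0^\times$. Since $\beta$ interchanges the summands, $\psi_\beta$ is trivial on $L\cap(1+\h)$. In particular it is trivial on $E_0^\times\cap U_E^j$, which gives the first assertion.

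Let $zh\in L$ with $z\in E^\times$ and $h\in1+\h$. Applying $zh$ to $1\in E_0$ shows that $z\in E_0^\times U_E^j$. Hence $K\cap L=E_0^\times(L\cap(1+\h))$, and $\Lambda_\theta$ is trivial on this group. Summation over $(K\cap L)\backslash L$ is therefore a nonzero $L$-invariant linear form on $\pi_\theta$. The central character of $\pi_\theta$ is trivial, so $\pi_\theta$ is unitary. By \cite[Theorem 1.1]{JNQ}, a supercuspidal representation has such a linear form if and only if its exterior square $L$-factor has a pole at $s=0$, and it is then self-dual.
\end{proof}

Suppose now that $N=2n$. Let $\theta$ be as in Lemma \ref{sympl}, and let $\eta\ne1$ be a character of $E^\times/E_0^\times U_E^j$. By (L), $\pi_\theta$ and $\pi_{\theta\eta}$ are the lifts of two inequivalent generic supercuspidal representations of $\SO_{2n+1}(F)$. We call these \emph{the pair attached to $\eta$}. Their gamma factors are compared by Proposition \ref{ratio}.

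\subsection{The rank: proof of Theorem \ref{sharp}(1)}
Assume first that $n$ and $p$ are odd. Let $\epsilon\in\oo^\times$ be a nonsquare, and let $\beta^n=\sqrt\epsilon\,\varpi^{-1}$. Then $N=2n$, $r=n$ and $a=j=1$. The representations $\pi_\theta$ are among the middle supercuspidal representations of \cite{LS}.

Since $n$ is odd, $E_0=F[\beta^2]$ is totally ramified of degree $n$, and $E/E_0$ is unramified. So $E^\times/E_0^\times U_E^1$ has order $q+1>2$. The class of $\beta$ has order at most two, so this group has a character $\eta\ne1$ with $\eta(\beta)=1$.

Let $f$ be a nonzero polynomial of degree less than $n$. The nonzero terms of $f(\beta)$ have distinct valuations, so $f(\beta)\in F^\times\beta^{\mathbb Z}U_E^1$. Hence $\eta(f(\beta))=1$, and the pair attached to $\eta$ has the required properties.

In the remaining cases we use the unramified quadratic character $\chi$ of $F^\times$. It is enough to find a representation $\Pi$ as in (L) such that $\Pi\otimes\chi\not\cong\Pi$ and all members of the support of $\Pi$ have the same depth $d$, with denominator $n$. Indeed, $\Pi\otimes\chi$ is then also as in (L). A supercuspidal $\varrho$ of rank $l<n$ has depth different from $d$. By (G3), $\gamma(\Pi\times\varrho,s,\psi)$ is a monomial in $q^{-s}$ of degree $2nl\max(d,d(\varrho))$. This degree is even, because $nd$ and $l\,d(\varrho)$ are integers. Twisting by $\chi$ replaces $q^{-s}$ by $-q^{-s}$, so it does not change the gamma factor.

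Let $n$ be even. We apply \S6.1 with $N=n$, $\varpi_E^n=\varpi$ and $\beta=\varpi_E^{-n-1}$. Then $E_0=F[\varpi_E^2]$ and $j\ge2$. The group $E^\times/E_0^\times U_E^2$ has order $2q$, so there are at least four characters $\theta$ as in Lemma \ref{sympl}. Twisting $\pi_\theta$ by $\chi$ multiplies $\theta$ by $\chi\circ N_{E/F}$, which has order two. We may therefore choose $\theta_1,\theta_2$ so that $\pi_{\theta_1}$, $\pi_{\theta_2}$ and their twists by $\chi$ are pairwise inequivalent. Take $\Pi=\pi_{\theta_1}\times\pi_{\theta_2}$, with $d=(n+1)/n$.

Finally let $n$ be odd and $p=2$. Let $F'/F$ be totally ramified of degree $n$. This extension is tame, so $F$ and $F'$ have the same wild inertia group. Apply Lemma \ref{sympl} over $F'$ with $N=2$ and $a=1$. The parameter of the resulting representation is a two-dimensional representation $\rho_0$ of $W_{F'}$ of slope $1/2$ and trivial determinant.

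Swan conductors of representations of inertia groups are integers, so $\rho_0$ is irreducible on inertia. Every finite quotient of tame inertia has odd order. By Clifford theory, $\rho_0$ is therefore irreducible on wild inertia. Since $p=2$, there is a quadratic character $\nu$ of $F'^\times$ of depth one. Put
\[
\rho=\Ind_{W_{F'}}^{W_F}(\rho_0\otimes\nu).
\]
This representation is symplectic of dimension $2n$, and all its slopes equal $1/n$. Its restriction to wild inertia is a sum of irreducible two-dimensional representations. So the dimension of any inertia-stable subspace is even. It is also divisible by $n$, by the integrality of Swan conductors. Hence $\rho$ is irreducible on inertia, which implies that $\rho\otimes\chi\not\cong\rho$. Take for $\Pi$ the representation with parameter $\rho$. \qed

\subsection{The depth: proof of Theorem \ref{sharp}(2) and (3)}
For (2), let $r\le n$ be the denominator of $D$, and let $\tau$ be a unitary supercuspidal representation of rank $r$ and depth $D$. For real $z>0$, let $\sigma_z$ be the generic constituent of the representation induced from $\tau|\det|^z\otimes1\otimes\cdots\otimes1$ on $\GL_r(F)\times\GL_1(F)^{n-r}$. The $\sigma_z$ have depth $D$. They are pairwise inequivalent, since their lifts have different supports. If $d(\varrho)<D$, then by (G3) the factors $\gamma(\tau\times\varrho,s,\psi)$ and $\gamma(\tau^\vee\times\varrho,s,\psi)$ are monomials of the same degree. Hence $\gamma(\sigma_z\times\varrho,s,\psi)$ does not depend on $z$. This proves (2).

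For (3) we use the pair attached to a suitable $\eta$, with $N=2n$. Let $f$ be monic of degree $l\le n$, with all roots of valuation at least $-D$. Then
\begin{equation}\label{expand}
f(\beta)=\beta^l\Big(1+\sum_{i=1}^lc_i\beta^{-i}\Big),\qquad c_i\in F,\quad v(c_i\beta^{-i})\ge0.
\end{equation}
By Proposition \ref{ratio}, it suffices to find a character $\eta\ne1$ that is trivial on $E_0^\times U_E^j$ and on all elements \eqref{expand}.

In case (a), take $\varpi_E^{2n}=\varpi$ and $\beta=\varpi_E^{-a}$. Then $E_0=F[\varpi_E^2]$. Since $a\ge3$, we have $j\ge2$. Let $\Gamma$ be the group generated by $\varpi_E$, by the roots of unity of $E$ of order prime to $p$, and by $U_E^2$. It has index $q$ in $E^\times$, and it contains $\beta$ and $E_0^\times U_E^j$.

If $c_i\ne0$, the normalized valuation of $c_i\beta^{-i}$ in $E$ is congruent to $ia$ modulo $2n$. For $1\le i\le n$ this class is neither $0$ nor $1$, by the choice of $a$. So $f(\beta)\in\beta^lU_E^2\subset\Gamma$. Any nontrivial character $\eta$ of $E^\times/\Gamma$ will do.

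In case (b), let $\zeta$ be a primitive seventh root of unity. Take $\varpi_E^4=\zeta\varpi$ and $\beta=\varpi_E^{-3}$. Then $\varpi^3\beta^4=\zeta^{-3}$, so $\beta$ satisfies the conditions of \S6.1 with $N=12$, $r=4$, $a=3$ and $j=2$. Also $E_0=F(\zeta,\varpi_E^2)$. Define $\Gamma$ as before. It contains $\beta$ and $E_0^\times U_E^2$, and $E^\times/\Gamma\cong U_E^1/U_E^2$ is an elementary abelian group of order $8$.

For $i\le6$, the term $c_i\beta^{-i}$ in \eqref{expand} lies in $\p_E^2$ unless $i=3$ or $i=4$. Moreover $c_3\beta^{-3}\in\zeta^2\varpi_E\,\oo$ and $c_4\beta^{-4}\in\zeta^3\oo$. Since $q=2$, we obtain
\[
\beta^{-l}f(\beta)\equiv1+\epsilon_1\zeta^3+\epsilon_2\zeta^2\varpi_E\pmod{\p_E^2},\qquad\epsilon_1,\epsilon_2\in\{0,1\}.
\]
The unit $1+\zeta^3$ lies in $E_0^\times\subset\Gamma$. So the class of $f(\beta)$ in $E^\times/\Gamma$ is that of $1$, of $1+\zeta^2\varpi_E$, or of $1+\zeta^2\varpi_E/(1+\zeta^3)$. These classes generate a subgroup of order at most $4$. We take for $\eta$ a nontrivial character of $E^\times/\Gamma$ that is trivial on this subgroup. \qed

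\end{document}
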